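\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathcal P}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Codimension two in the Monster tower]{Codimension Two in the
Monster / Semple Tower: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro and Montgomery classified the codimension two singularities of the
Monster tower over $n$-space. Their proof goes class by class and takes its
statements about simplicity from the lists of Gibson--Hobbs and Arnol'd.
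We give a short proof which uses no list. One subtraction rule for orders of
power series yields all the normal forms, two changes of parameter yield
finiteness, and one invariant yields all the moduli required. We decide
simplicity both for the classes in the tower and for the curves realizing them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and History.}

Repeatedly attaching to a curve in $\C^n$ its tangent line lifts the curve
through a tower of $\bP^{n-1}$-bundles
\[
\ldots\to\Pp^k(n)\to\Pp^{k-1}(n)\to\ldots\to\Pp^0(n)=\C^n ,
\]
which goes back to Semple \cite{Se}. Diffeomorphisms of $\C^n$ act at each
level, and one asks for the orbits. Montgomery and Zhitomirskii \cite{MZ}
treated $n=2$ by converting points into curve singularities. Castro and
Montgomery \cite{CM} extended this approach to all $n$. Their main theorem
describes the classes of codimension two: it gives the multiplicities and normal
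forms of the corresponding curves, and says which classes are simple. For $n=3$
the first four levels have since been classified \cite{MP,CH}, and moduli have
been found at the fifth \cite{Mo}.

The proof in \cite{CM} first settles codimension one. It then computes the
critical hyperplanes and the exponents separately for each of four families of
classes, and finally looks up the resulting curves in the classifications of
Gibson--Hobbs \cite{GH} and Arnol'd \cite{Ar}. We know of no other proof of the
full statement.

{\bf Here we prove the theorem directly from the definitions.} A rule for
marking coordinates locates all critical hyperplanes at once, so that the
separate computations become the rows of one table. The appeal to \cite{GH,Ar}
is replaced by two elementary arguments, Proposition \ref{finite} and
Lemma \ref{modulus}. These also show that the non-simple classes contain
infinitely many orbits of \emph{points}, where \cite{CM} argues only
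with curves.

\medskip
\paragraph{{\em Note on sources.}}
Our charts are the Kumpera--Ruiz charts, in the form given by Lejeune-Jalabert
\cite{LJ} and by Castro, Colley, Kennedy and Shanbrom \cite{CCKS}. The term
`active', and the description of critical loci by vanishing coordinates, come
from \cite{CCKS}. The subtraction rule is the local mechanism behind the Enriques
formula of \cite{LJ}; for the planar case see \cite{MZ,CKS}.
Lemma \ref{basic}(c) is a variant of a jet lemma of \cite{MZ,CM}.
The finiteness in Proposition \ref{finite} is contained in Arnol'd's list, and
he points out the translation of curves into subalgebras \cite{Ar}. Reduced
series and the first of our two changes of parameter are the classical tools of
Ebey and Zariski \cite{Eb,Za}; see \cite{GMP} for space curves. Moduli for curves
of multiplicity four are also known \cite{BG,GH,HH,GMP}. None of these results is
assumed below.

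\section{Preliminaries. The tower.}

Everything is complex analytic, and $n\ge2$. Curves are non-constant germs at
$t=0$. The order of a vector of power series is the least order of its
components, and $\ord 0=\infty$.

\subsection{Prolongation.}
The prolongation of a manifold $Z$ with a distribution $D$ is the bundle
$\pi:\bP D\to Z$ of lines in $D$, with the distribution whose value at
$(z,\ell)$ is $d\pi^{-1}(\ell)$. Prolonging $(\C^n,T\C^n)$ $k$ times gives
level $k$ of the tower, $(\Pp^k(n),\Delta_k)$. Each $\Delta_k$ has rank $n$.

An integral curve prolongs to the curve of its tangent lines, extended to $t=0$
by continuity. So a curve $\gamma$ in $\C^n$ has prolongations $\gamma^k$ in
$\Pp^k(n)$. A diffeomorphism germ $\phi$ of $\C^n$ has prolongations $\phi^k$,
and $(\phi\circ\gamma)^k=\phi^k\circ\gamma^k$.

\subsection{Equivalence.}
Two points of level $k$ lie in the same \emph{orbit} if some $\phi^k$ takes one
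to the other. Two curves are \emph{equivalent} if
$\tilde\gamma\circ\tau=\phi\circ\gamma$ for diffeomorphism germs $\tau$ of
$(\C,0)$ and $\phi$ of $\C^n$. In that case $\gamma^k(0)$ and
$\tilde\gamma^k(0)$ lie in the same orbit. We translate all curves so that
$\gamma(0)=0$. The \emph{multiplicity} of $\gamma$ is then $\mu=\ord\gamma$.

\section{Language. The theorem.}

\subsection{Baby Monsters. Codes.}
Let $F$ be a fiber of $\Pp^i(n)\to\Pp^{i-1}(n)$. Prolonging $(F,TF)$
$j\ge0$ times gives a submanifold of $\Pp^{i+j}(n)$, called a \emph{baby
Monster}. Its distribution consists of hyperplanes in $\Delta_{i+j}$. These are
the \emph{critical} hyperplanes, and the one with $j=0$ is \emph{vertical}.
A point $(p,\ell)$ receives the letter
\begin{itemize}
\item[$R$] if $\ell$ lies in no critical hyperplane,
\item[$V$] if $\ell$ lies in the vertical one and in no other,
\item[$T$] if $\ell$ lies in a critical hyperplane but not in the vertical one,
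\item[$L$] if $\ell$ lies in the vertical one and in another.
\end{itemize}
The \emph{code} of a point of level $k$ lists the letters of its projections to
levels $1,\ldots,k$. A word also denotes the class of all points with that code.
The classes $\omega R^q$ are the \emph{$R$-stabilizations} of $\omega$; we allow
$q=0$. In \cite{CM} an $L$ counts as a special $V$, so our $R^sVV$ is the class
written there as $R^sVV\setminus R^sVL$.

Fix $i$ and $j\ge1$, and let $F$ vary. The baby Monsters then sweep out a closed
submanifold, namely the $j$-th prolongation of $\Pp^i(n)$ with its vertical
distribution. Hence \emph{having $R$ in a given place, and not having $L$ in a
given place, are open conditions.}

\subsection{Realizing curves. Simplicity.}
\begin{defn}
A curve $\gamma$ is \emph{regular at level $k$} if $\gamma^k$ is immersed and
its tangent at $t=0$ lies in no critical hyperplane. It then \emph{realizes} the
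point $\gamma^k(0)$.
\end{defn}

\begin{defn}
A class of points is \emph{simple} if it has a neighborhood consisting of
finitely many orbits. A curve is \emph{simple} if each of its jets of
sufficiently high order has a neighborhood covered by finitely many equivalence
classes.
\end{defn}

\subsection{The classification.}
Write $e_1,\ldots,e_n$ for the standard basis. When $n=2$ the class $R^sVL$ is
empty, and the forms containing $e_3$ are to be omitted.

\begin{thm}[Castro--Montgomery]\label{main}
Let $n\ge2$, $s,m\ge1$ and $q\ge0$.
\begin{itemize}
\item[(a)] A curve realizing a point of $\omega R^q$ is equivalent to a curve of
the following form.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|l|}\hline
\omega&\text{Normal form}\\ \hline
R^sVT& t^3e_1+t^{3s+1}e_2+O(t^{3s+2})\\ \hline
R^sVV& t^3e_1+t^{3s+2}e_2+O(t^{3s+4})\\ \hline
R^sVL& t^4e_1+t^{4s+2}e_2+t^{4s+3}e_3+O(t^{4s+4})\\ \hline
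R^sVR^mV& t^4e_1+(t^{4s+2}+t^{4s+2m+1})e_2+O(t^{4s+2m+3}),\ \text{ or}\\
 & t^4e_1+t^{4s+2}e_2+t^{4s+2m+3}e_3+O(t^{4s+2m+5})\\ \hline
\end{array}
\]
\item[(b)] The classes $R^sVTR^q$ and $R^sVVR^q$ together consist of all points
realized by curves of multiplicity $3$. These classes are simple, and so are
their realizing curves.
\item[(c)] Let $\omega$ be $R^sVL$ or $R^sVR^mV$, so that the realizing curves
have multiplicity $4$. If $s=1$, every class $\omega R^q$ and every realizing
curve is simple. If $s\ge2$, no realizing curve is simple, and $\omega R^q$
contains infinitely many orbits for $q\ge4s+2m+3$. (Read $m=1$ in this bound
for $R^sVL$.)
\end{itemize}
\end{thm}

Thus in (c) the $R$-stabilizations are all simple, in every dimension, if and
only if $s=1$. This is the condition in the text of \cite{CM}; its table prints
$s=0$. Some lower bound on $q$ is necessary, as Section \ref{small-q} shows.
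In the last row \cite{CM} gives the first form with remainder $O(t^{4s+3})$,
which follows from either of ours.

\section{Tools and proofs.}

\subsection{Marked coordinates.}
To a point $p$ of level $k$ we attach $n$ \emph{active} functions
$f_1,\ldots,f_n$. They vanish at $p$, their differentials form a coframe of
$\Delta_k$ near $p$, and some of them are \emph{marked}. At level $0$ take any
coordinates centered at $p$, and mark none. To pass from $p$ to $(p,\ell)$,
choose a \emph{pivot} $f_i$ with $df_i(\ell)\ne0$. Keep the pivot, and replace
each other $f_j$ by
\begin{equation}\label{step}
f_j^+=\frac{df_j}{df_i}-c_j,\qquad c_j=\frac{df_j}{df_i}(\ell).
\end{equation}
The $f_j^+$ are affine coordinates on the fibers, and $df_i=0$ defines the
vertical hyperplane in $\Delta_{k+1}$. So we again have a coframe. Mark the
pivot, and mark $f_j^+$ if $f_j$ was marked and $c_j=0$.

\begin{lem}\label{marks}
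The critical hyperplanes at a point are the hyperplanes $df=0$ with $f$ marked.
The vertical one belongs to the last pivot.
\end{lem}

\paragraph{\bf Proof.}
We show by induction that the baby Monsters through the point correspond to the
marked functions $f$, the distribution being $\ker df$ near the point. For the
fiber this was just noted. Any other baby Monster through $(p,\ell)$ is
$\bP\delta$, where $\delta=\ker df_j$ is the distribution of a baby Monster
through $p$. Now $\bP\delta$ contains $(p,\ell)$ exactly when $j\ne i$ and
$c_j=0$. In that case $f_j^+$ vanishes on $\bP\delta$, so the distribution of
$\bP\delta$ lies in $\ker df_j^+$. Both have rank $n-1$. Q.E.D.

\medskip
Along $\gamma^k$ the active functions become power series in $t$. The line
$\gamma^{k+1}(0)$ is the limit of $[f_1':\ldots:f_n']$, so $df_j$ is nonzero on it
exactly when $f_j$ has the least order. Lemma \ref{marks} therefore gives:

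\medskip
\noindent{\bf The subtraction rule.}
\emph{Let $\nu$ be the least order of an active series. Any series of order $\nu$
may be the pivot. Marked series of order greater than $\nu$ correspond to the
critical hyperplanes containing $\gamma^{k+1}(0)$; they keep their marks, and
their orders drop by $\nu$. The only other mark at the next level is on the
pivot. For $k\ge1$, the curve is regular at level $k$ exactly when all marked
series have order $1$.}

\begin{lem}\label{basic}
Let $k\ge1$.
\begin{itemize}
\item[(a)] Every point of level $k$ is realized by some curve.
\item[(b)] A curve is regular at level $k$ if and only if its $(k+1)$-st letter
is $R$ and it is regular at level $k+1$.
\item[(c)] If $\gamma,\tilde\gamma$ are regular at level $k$ and
$\gamma^{k+q}(0)=\tilde\gamma^{k+q}(0)$, then they have the same $q$-jet after
reparameterization.
\end{itemize}
\end{lem}

\paragraph{\bf Proof.}
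Step \eqref{step} is inverted by
\begin{equation}\label{down}
f_j=\int_0^t(f_j^++c_j)\,df_i .
\end{equation}
For (a), set all active series at level $k$ equal to $t$ and descend by
\eqref{down}. All the series obtained are non-constant, so prolonging the
resulting curve recovers them.

For (b), a regular curve has next letter $R$ by definition. When that letter is
$R$, all the old marks have order $\nu$, and so does the single new mark.
Regularity at either level then means $\nu=1$.

For (c), use the same pivots for both curves. Take a marked function at level $k$
as the parameter on both, and as the pivot in the next $q$ steps. The constants
$c_j$ in these steps depend only on the point of level $k+q$. They are the first
$q$ derivatives at $0$ of the other active series of level $k$. So the active
series of the two curves at level $k$ agree modulo $t^{q+1}$, and \eqref{down}
preserves this agreement. Q.E.D.

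\subsection{Prepared curves. From codes to exponents.}
Let $\gamma$ have multiplicity $\mu\ge2$. Choose the coordinates and the
parameter so that $\gamma=(x,\by)$ with $x=t^\mu$. Subtracting functions of $x$,
remove from $\by$ all exponents divisible by $\mu$. If now $\by=0$, then $x$ is
always the pivot and $\gamma$ is never regular. Otherwise a linear change gives
$\by=(y,\bz)$ with
\[
y=t^\beta+\ldots,\qquad \ord\bz=\beta+\rho,\qquad \beta=\mu s+r,
\]
where $s\ge1$, $0<r<\mu$ and $1\le\rho\le\infty$.

When $(\mu,r)=(4,2)$ we go one step further. The even parts of $y$ and $\bz$ are
$t^\beta h(x)$ and $t^\beta\mathbf k(x)$, with $h(0)=1$ and $\mathbf k(0)=0$.
Replace $y$ by $y/h(x)$, and then $\bz$ by $\bz-\mathbf k(x)y$. Now
\begin{equation}\label{odd}
y=t^{4s+2}+\eta,\qquad\text{with $\eta$ and $\bz$ odd in $t$.}
\end{equation}
Define $e\in\{0,1,\ldots,\infty\}$ by
\[
4s+2e+1=\min(\ord\eta,\ \ord\bz-2).
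\]
Note that $e=0$ exactly when $\rho=1$. We call the resulting curve
\emph{prepared}.

\begin{prop}\label{dict}
A curve realizing a point of $R^k$ is immersed. A prepared curve realizes a point
of $\omega R^q$ if and only if it has the same $s$ as $\omega$ and the following
data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
\omega&R^sV&R^sVT&R^sVV&R^sVL&R^sVR^mV\\ \hline
(\mu,r)&(2,1)&(3,1)&(3,2)&(4,2),\ e=0&(4,2),\ e=m\\ \hline
\end{array}
\]
\end{prop}

\paragraph{\bf Proof.}
By Lemma \ref{basic}(b) we may take $q=0$. In the first $s$ steps the pivot is
$x$ and the letter is $R$. The only mark has order $\mu\ge2$, so the curve is not
yet regular. At level $s$ the active series are $x$, $u=d^sy/dx^s$ and
$\mathbf v=d^s\bz/dx^s$, of orders $\mu$, $r$ and $r+\rho$. The next pivot is
thus $u$, and the letter is $V$. This proves the first assertion. At level $s+1$
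the active series are
\[
u,\qquad X=dx/du,\qquad \mathbf w=d\mathbf v/du,
\]
of orders $r$, $\mu-r$ and $\rho$, with $u$ and $X$ marked. So the curve is
regular there exactly when $\mu=2$. The subtraction rule gives the next step:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|l|}\hline
\text{Letter}&\text{Condition}&\text{New marked orders}&\text{All equal $1$ iff}\\ \hline
T& r<\mu-r,\ r\le\rho& r,\ \mu-2r&(\mu,r)=(3,1)\\
V& \mu-r<r,\ \mu-r\le\rho&\mu-r,\ 2r-\mu&(\mu,r)=(3,2)\\
L& \rho<r,\ \rho<\mu-r&\rho,\ r-\rho,\ \mu-r-\rho&(\mu,r,\rho)=(4,2,1)\\
R& r=\mu-r\le\rho& r&(\mu,r)=(2,1)\\ \hline
\end{array}
\]
This settles all the classes except $R^sVR^mV$.

In row $R$, the series $u$ can stay the pivot, and the only mark, as long as the
letter is $R$. The next other letter is then $V$, and it leaves two marks whose
orders add up to $r$. Regularity at that level forces $r=2$. So we need only find
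the code when $(\mu,r)=(4,2)$ and $e\ge1$.

By \eqref{odd}, $u=ct^2+\eta_1$, where $c\neq0$ and
$\ord\eta_1=\ord\eta-4s\ge3$. Hence
\[
x-u^2/c^2=-2t^2\eta_1/c-\eta_1^2/c^2
\]
has order $\ord\eta_1+2$. It follows that $X=2u/c^2+\xi$ with
$\ord\xi=\ord\eta-4s$. Also $\ord\mathbf w=\ord\bz-4s-2$. Thus $(\xi,\mathbf w)$
has order $2e+1$. Each step with pivot $u$ lowers this order by $2$, and the first
such step removes the term $2u/c^2$. So there are $e$ letters $R$, after which the
order is $1$. Then comes a $V$, with marked orders $1,1$. If $e=\infty$, the
letter remains $R$ forever. Q.E.D.

\subsection{Small semigroups. Finiteness.}
The \emph{algebra} $A\subset\C\{t\}$ of $\gamma$ consists of the series
$F\circ\gamma$, with $F$ a function germ on $\C^n$. The orders of its nonzero
elements form a semigroup $\Gamma$. The positive integers outside $\Gamma$ are the
\emph{gaps}.

\begin{defn}
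The semigroup $\Gamma$ is \emph{small} if it has finitely many gaps, at least one
element in $[1,4]$, and at least two in $[1,6]$. The last two conditions say that
either $\mu\le3$, or $\mu=4$ and $\Gamma$ contains $5$ or $6$.
\end{defn}

\begin{prop}\label{finite}
The curves in $\C^n$ with a given small semigroup fall into finitely many
equivalence classes.
\end{prop}

\paragraph{\bf Proof.}
The algebra determines the curve up to a diffeomorphism of $\C^n$. Indeed, let
$\fm$ be the ideal of the origin, $I$ the ideal of $\gamma$, and $\fm_A=\fm/I$.
Choose $g_1,\ldots,g_d\in\fm_A$ giving a basis of
$\fm_A/\fm_A^2=\fm/(\fm^2+I)$. Lift them to $\fm$, and complete the lifts to a
coordinate system by elements of $I$. In these coordinates
$\gamma=(g_1,\ldots,g_d,0,\ldots,0)$.

Choose $t$ with $x=t^\mu\in A$, and put $S=\C\{x\}\subset A$. If there is no gap
$\ge c$, then elements of orders $c,\ldots,c+\mu-1$ form an $S$-basis of
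$t^c\C\{t\}$, so $A\supset t^c\C\{t\}$. It therefore suffices to count, up to
change of parameter, the subalgebras $A\supset t^c\C\{t\}$ with semigroup
$\Gamma$. Such an algebra is determined by one element of order $\nu$ for each
generator $\nu$ of $\Gamma$. For $\nu\in\Gamma$, successive subtraction gives a
unique \emph{reduced} element
\[
a_\nu=t^\nu+(\text{terms whose exponents are gaps})\in A
\]
of order $\nu$. We use two changes of parameter. Both keep $t^\mu$ in $A$.

\smallskip
\noindent{\bf Move 1.} \emph{If $\mu+j\in\Gamma$ and $\nu+j$ is a gap, $j \ge 1$,
then the term $t^{\nu+j}$ can be removed from $a_\nu$.} The new parameter
$(x+\lambda a_{\mu+j})^{1/\mu}=t+(\lambda/\mu)t^{j+1}+\ldots$ changes the
coefficient of that term by $-\nu\lambda/\mu$ and leaves the earlier ones alone.
Reducing again affects only later terms.

\smallskip
\noindent{\bf Move 2.} Let $y=t^\beta+t^bh(x)+y_*\in A$, with $b>\beta$ and
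$h(0)\ne0$. Put $\tau=t\,h(x)^{1/(b-\beta)}$. Since $\tau/t$ is a unit of $S$, we
have $\C\{\tau^\mu\}=S$ and $S\tau^\nu=St^\nu$ for all $\nu$. In particular
$t^\nu\in A$ implies $\tau^\nu\in A$. Moreover $A$ contains
\[
(\tau/t)^\beta y=\tau^\beta+\tau^b+(\tau/t)^\beta y_* .
\]

Taking $y_*=0$, we see that only finitely many algebras, up to change of
parameter, satisfy the following condition.
\begin{itemize}
\item[$(*)$] For all generators $\nu$ of $\Gamma$ except possibly one, $\beta$,
we have $a_\nu=t^\nu$; and the exponents of $a_\beta-t^\beta$ are all congruent
modulo $\mu$.
\end{itemize}
Indeed, Move 2 replaces $a_\beta$ by $\tau^\beta+\tau^b$ with $b$ a gap, unless
$a_\beta$ is already a monomial.

\smallskip
\noindent{\bf The case $\mu\le3$.}
For $\mu\le2$ all the $a_\nu$ with $\nu$ a generator are monomials. For $\mu=3$,
let $\beta<d$ be the least elements of $\Gamma$ in the two nonzero residue
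classes. The gaps above $\beta$ are less than $d$ and congruent to $d$. So $(*)$
holds.

\smallskip
\noindent{\bf The case $\mu=4$, $5\in\Gamma$.}
The possible gaps above $4$ are $6$, $7$ and $11$, and $11$ is a gap only if $6$
and $7$ both are. Use Move 1 with $j=1$. If $6$ is a gap, remove $t^6$ from
$a_5$. If $6\in\Gamma$ and $7$ is a gap, remove $t^7$ from $a_6$. Then $(*)$ holds
with $\beta=5$.

\smallskip
\noindent{\bf The case $\mu=4$, $5\notin\Gamma$, $6\in\Gamma$.}
Let $M$ be the least odd element of $\Gamma$. The gaps above $2$ are the odd
numbers less than $M$, and possibly $M+2$. So $y=a_6=t^6+\eta$ with $\eta$ odd.
If $\eta\ne0$, then
\begin{equation}\label{f}
f=y^2-x^3=2t^6\eta+\eta^2\in A\quad\text{has order }\ord\eta+6 .
\end{equation}

Suppose first that $M+2$ is a gap, so that $\Gamma=\langle4,6,M\rangle$. Move 1
with $j=2$ makes $a_M=t^M$. By \eqref{f} the exponents of $\eta$ are among
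$M-6$, $M-4$, $M-2$, $M+2$, and the first of them is not $M-4$. If $M-4$ does not
occur, then $(*)$ holds. If it does, then so does $M-6$, and $M\ge13$. Apply
Move 2 with $y_*$ the term in $t^{M-4}$, and subtract an element of $St^M\subset A$.
In the new parameter we get $y=t^6+t^{M-6}+\kappa t^{M-4}$, and
\[
f\equiv 2t^M+2\kappa t^{M+2}+t^{2M-12}\pmod{t^{M+3}} .
\]
As $t^M\in A$ and $M+2$ is a gap, this forces $\kappa=0$ when $M\ge15$. When
$M=13$ it forces $\kappa=1/2$, since $x^2y\equiv t^{14}+t^{15}$. So at most one
more algebra arises.

Suppose next that $M+2\in\Gamma$. Then $A=S[y]+t^{M-1}\C\{t\}$, and the second
summand does not depend on the parameter. If $\eta=0$ this determines $A$.
Otherwise $N=\ord\eta$ is a gap, and so takes finitely many values. The
$S$-module $\C\{t\}$ is free of rank $4$, so by Cayley--Hamilton $S[y]$ is spanned
over $S$ by $1,y,f,yf$. Their orders $0,6,N+6,N+12$ are distinct modulo $4$.
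Hence the semigroup of $S[y]$ has least odd element $N+6$, and $N+8$ is a gap.
By the previous paragraph there are finitely many possibilities for $S[y]$, and
therefore for $A$. Q.E.D.

\begin{cor}\label{simplecurve}
A curve with a small semigroup is simple.
\end{cor}

\paragraph{\bf Proof.}
The number of elements of $\Gamma\cap[0,i]$ is the rank of the linear map
$F\mapsto F\circ\gamma$ modulo $t^{i+1}$. It cannot drop under a small
perturbation of the $i$-jet. Let $\Gamma$ have $g$ gaps, and put $j=4g+8$. The
semigroup of a curve with nearby $j$-jet then has an element in $[1,4]$, two in
$[1,6]$, and at most $g$ gaps in $[1,j]$. So it contains four consecutive integers
in $[1,j]$, and hence all larger integers. It is thus one of finitely many small
semigroups, and Proposition \ref{finite} applies. Q.E.D.

\subsection{One modulus.}
Fix $s\ge2$ and $m\ge0$. Put $x=t^4$, and let $Q=\C\{t^2,t^{2m+1}\}$ be the ring
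of series with no odd exponent below $2m+1$. Put
\[
(\nu_1,\nu_2,\nu_3)=(4s+2,\ 4s+2m+1,\ 4s+2m+3).
\]
These are the exponents which occur in $x^sQ$ but not in $\C\{x\}+x^{s+1}Q$.
Consider curves $\gamma=(x,\by)$ with the components of $\by$ in $x^sQ$. Let
$\ba_i\in\C^{n-1}$ be the coefficient of $t^{\nu_i}$ in $\by$, and let
\[
W(\gamma)=\{\xi\in\C^3:\ \xi_1\ba_1+\xi_2\ba_2+\xi_3\ba_3=0\}.
\]

\begin{lem}\label{modulus}
If two such curves have equivalent $\nu_3$-jets, then
\[
W(\tilde\gamma)=\operatorname{diag}(c^{\nu_1},c^{\nu_2},c^{\nu_3})\,W(\gamma)
\quad\text{for some } c\ne0 .
\]
Consequently a family of such curves contains infinitely many inequivalent
$\nu_3$-jets whenever the spaces $W$ fill a nonempty open set of lines, or of
planes, in $\C^3$.
\end{lem}

\paragraph{\bf Proof.}
Suppose $\tilde\gamma\circ\tau\equiv\phi\circ\gamma$ modulo $t^{\nu_3+1}$, with
$\tau=ct+\ldots$. The congruence then holds modulo $x^{s+1}Q$. For any function
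germ $F$,
\begin{equation}\label{taylor}
F\circ\gamma\equiv F(x,0)+\partial_{\by}F(0)\,\by\pmod{x^{s+1}Q}.
\end{equation}
Apply this to the first component of $\phi$. Since $s\ge2$, we get
$\tau^4\in c^4x+x^2Q$, and so $\tau\in ct(1+xQ)$. Therefore
$\tilde\by(\tau)\equiv\tilde\by(ct)$ modulo $x^{s+1}Q$. Now apply \eqref{taylor}
to the other components, and compare the coefficients of $t^{\nu_i}$. This gives
\[
c^{\nu_i}\tilde\ba_i=\Lambda\ba_i,\qquad i=1,2,3,
\]
where $\Lambda$ is the $(\by,\by)$ block of $d\phi(0)$. This block is invertible,
because $d\phi(0)$ preserves the $x$-axis, which is tangent to both curves. The
first assertion follows. For the second, the lines and the planes in $\C^3$ each
form a surface, and finitely many orbits of a one-parameter group cannot cover an
open subset of a surface. Q.E.D.

\subsection{Proof of Theorem \ref{main}.}\mbox{}

\smallskip
\paragraph{\bf Normal forms and multiplicities.}
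Prepare the curve and apply Proposition \ref{dict}. The first two rows of (a)
follow at once, since a prepared curve with $\mu=3$ has no term $t^{3s+3}$. If
$e=0$, the coefficient vectors of $t^{4s+2}$ and $t^{4s+3}$ are independent, and
we take them as $e_2,e_3$. If $e=m$ and $\ord\eta=4s+2m+1$, rescaling $t,x,y$
gives the first form of the last row. If $e=m$ and $\ord\eta$ is larger, the
coefficient vector of $t^{4s+2m+3}$ is independent of $e_2$, and we take it as
$e_3$.

Conversely, a curve of multiplicity $3$ which realizes a point can be prepared,
and has $r=1$ or $2$. By the proof of Proposition \ref{dict} it first becomes
regular at level $s+2$, with code $R^sVT$ or $R^sVV$. By Lemma \ref{basic}(b) the
point lies in an $R$-stabilization of that class.

\smallskip
\paragraph{\bf The simple cases.}
Consider any one class from Proposition \ref{dict}, with $s=1$ if $\mu=4$. We claim
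that its curves have only finitely many semigroups, all small. For $\mu=1$ this is
clear. For $\mu=2,3$ the semigroup contains the coprime numbers $\mu$ and $\beta$.
For $\mu=4$ it contains $4$, $6$, and one of the odd numbers
\[
\ord\bz=2e+7,\qquad \ord(y^2-x^3)=\ord\eta+6=2e+11 .
\]
This proves the claim. So these curves are simple by Corollary
\ref{simplecurve}. The class consists of finitely many orbits by Proposition
\ref{finite} and Lemma \ref{basic}(a).

Now let $\omega R^q$, of level $k$, be a class asserted to be simple. Let $U$ be
the set of points of level $k$ which have $R$ wherever $\omega R^q$ does, and which
have no $L$ unless $\omega$ does. This is an open invariant neighborhood of the
class. An $R$ leaves just one mark, so it is followed by $R$ or $V$. Hence $U$ is
a union of some of the classes
\[
R^k,\qquad R^jVR^{k-j-1},\qquad R^sVTR^q,\qquad R^sVVR^q,\qquad \omega R^q .
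\]
Each has finitely many orbits, so $\omega R^q$ is simple.

\smallskip
\paragraph{\bf The non-simple classes.}
Let $s\ge2$. By Proposition \ref{dict}, the curves
\begin{align*}
&t^4e_1+(t^{4s+2}+\alpha t^{4s+2m+1}+\alpha't^{4s+2m+3})e_2,\qquad\alpha\ne0,\\
&t^4e_1+(t^{4s+2}+\alpha t^{4s+5})e_2+(t^{4s+3}+\alpha't^{4s+5})e_3
\end{align*}
realize points of $R^sVR^mVR^q$ and of $R^sVLR^q$ respectively. In the first
family $W$ is the plane $\xi_1+\alpha\xi_2+\alpha'\xi_3=0$. In the second, where we
take $m=1$, it is the line through $(\alpha,\alpha',-1)$. By Lemma \ref{modulus}
each family contains infinitely many inequivalent $\nu_3$-jets. If two of its
curves give points of $\omega R^q$ in the same orbit, then their $q$-jets are
equivalent by Lemma \ref{basic}(c). So $\omega R^q$ has infinitely many orbits for
$q\ge\nu_3=4s+2m+3$.

\smallskip
\paragraph{\bf The non-simple curves.}
A prepared curve in one of these classes has $x=t^4$ and $\ord\by\ge10$. Apply
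Lemma \ref{modulus} with $(s,m)=(2,0)$, so that the exponents $\nu_i$ are
$10,9,11$. The matrix $(\ba_1,\ba_2,\ba_3)$ has a zero column, so its rank is at
most $d=\min(2,n-1)$. An arbitrarily small perturbation of these three
coefficients makes the rank exactly $d$. Multiplying on the right by matrices near
the identity then moves the kernel $W$ over an open set of lines ($d=2$) or planes
($d=1$). So every neighborhood of a jet of the curve of order at least $11$ meets
infinitely many equivalence classes. Q.E.D.

\section{Simple points without simple curves.}\label{small-q}

The lower bound on $q$ in Theorem \ref{main}(c) cannot be dropped. Let $n=3$. Each
point of $R^sVLR$ is equivalent to one realized by a prepared curve
$(t^4,\ t^{4s+2}+\ldots,\ t^{4s+3}+\ldots)$. Along this curve all the constants
$c_j$ vanish through level $s+2$, and the leading terms of the active series depend
only on the three terms displayed. Those leading terms determine the point of level
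$s+3$. So $R^sVLR$ is a single orbit. The other classes in its neighborhood $U$ are
realized by curves of multiplicity at most $3$, and so $R^sVLR$ is simple for every
$s$. Yet for $s\ge2$ none of its realizing curves is simple.

Thus a simple point need not have simple realizing curves, and Question 1 of
\cite{CM} has a negative answer as it is stated. For the class $RRVL$ this can
already be seen from the finiteness of level four \cite{MP,CH}.

\section{Open Problems.}

\paragraph{Q1.} For $s\ge2$ and $\omega$ as in Theorem \ref{main}(c), what is the
least $q$ for which $\omega R^q$ has infinitely many orbits? We have made no attempt
to optimize the bound.

\medskip
\paragraph{Q2.} The subtraction rule applies to every code. Can Moves 1 and 2 be
extended to decide simplicity for all classes of codimension three?

\end{document}
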